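\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[toc,page]{appendix}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dm}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\setlist[enumerate]{label=(\roman*)}

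\title{Boundedness of the gradient for the Thermal Insulation problem in the plane and for bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a planar local minimizer of the thermal insulation problem has a locally bounded gradient and that its free boundary has no singular point. This answers a question of Caffarelli and Kriventsov and raises to $p=\infty$ the exponent in the higher integrability theorem of Labourie and Milakis. The same conclusions hold in every dimension when the insulated body is a body of revolution.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded open set, which represents a body kept at temperature $1$. In its relaxed form, the thermal insulation problem asks for the minimum of
\begin{equation}\label{eq_problem}
\FF(u):=\int\abs{\nabla u}^2\dm\LL^n+\int_{J_u}(\overline u^2+\underline u^2)\dm\HH^{n-1}+\LL^n(\{u>0\})
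\end{equation}
over the functions $u\in\SBV(\R^n)$ which equal $1$ in $\Omega$. Here $J_u$ is the jump set of $u$ and $\overline u,\underline u$ are its approximate upper and lower limits. The closure of $J_u$ is the free boundary.

Minimizers were constructed by Bucur--Luckhaus~\cite{BL} and Caffarelli--Kriventsov~\cite{CK}. They take their values in $\{0\}\cup[\delta,1]$ for some $\delta>0$. Kriventsov~\cite{Kri} proved that wherever the free boundary is flat, it consists of two $C^{1,\alpha}$ graphs, which may touch or coincide. The remaining points outside $\overline\Omega$ form the singular part $\Sigma$. Building on a method of De Philippis--Figalli~\cite{DPF}, Labourie and Milakis~\cite{LM} found a non-explicit exponent $p>1$ such that $\abs{\nabla u}^2\in L^p_{\loc}(\R^n\setminus\overline\Omega)$, and inferred that $\dim_\HH\Sigma<n-1$. As far as we know, these estimates have not been improved, even for $n=2$. In that case, Caffarelli and Kriventsov showed that a singular point must be an accumulation point of components of $\{u=0\}$, and they asked whether such points exist. It is suggested in~\cite{LM} that $\Sigma=\emptyset$ and $p=\infty$ in the plane.

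Our purpose is to prove this statement and an analogue in higher dimensions. We show that
\begin{equation*}
\Sigma=\emptyset\qquad\text{and}\qquad\nabla u\in L^\infty_{\loc}
\end{equation*}
for every local minimizer if $n=2$, and for every axisymmetric local minimizer if $n\geq3$ (Theorem~\ref{thm_main}). The estimates are uniform and have the same scaling as those of~\cite{LM}. When $n\geq3$ and $\Omega$ is a body of revolution, all minimizers of~\eqref{eq_problem} are axisymmetric, so the conclusion holds for all of them (Theorem~\ref{thm_body}). We do not settle the case of a general body in dimension $n\geq3$.

The central step is to exclude bounded components from the blow-up limits of the free boundary. For this we borrow the main idea of Deangelis' solution of the Mumford--Shah conjecture~\cite{Dea} (the conjecture is also proved in~\cite{OAI}). One translates an isolated piece of the discontinuity set in perpendicular directions, adds up the second variations, and splits the solution into two harmonic parts. The argument of~\cite{Dea} is planar, it assumes that the discontinuity set has a connected complement, and it is completed by the known classification theorems for Mumford--Shah global minimizers. These do not apply to~\eqref{eq_problem}. We derive instead a second variation inequality, valid in all dimensions, in which the phase $\{u=0\}$ provides a coercive term (Lemma~\ref{lem_variations}). It excludes bounded components in any dimension and without symmetry (Proposition~\ref{prop_unbounded}). We then show that the Dirichlet energy disappears under a further blow-up, by Bonnet's monotonicity argument~\cite{Bon} in the plane and by a barrier on the axis of symmetry. The theorem of~\cite{LM} is itself an ingredient: it gives the strong convergence of the rescaled gradients.

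\section{Generalities about minimizers}

\subsection{Definition}

\textbf{Notations}. We work in an open set $X\subset\R^n$, $n\geq2$, and a number $\delta\in(0,1)$ is given once and for all. Balls $B(x,r)$ are open and $B_r:=B(0,r)$. Integrals without a specified measure are Lebesgue integrals. The letter $C$ denotes constants which may vary from line to line. For $u\in\SBV_{\loc}(X)$, we let $K_u$ be the support of $\HH^{n-1}\mres J_u$ in $X$. The flatness of a set $K$ is
\begin{equation*}
\beta_K(x,r):=r^{-1}\inf_P\sup_{y\in K\cap\overline B(x,r)}\dist(y,P),
\end{equation*}
where $P$ ranges over the hyperplanes through $x$. For $n\geq3$, a set, a function or a vector field is \emph{axisymmetric} about a line $\ell$ if it is preserved by all the isometries which fix $\ell$ pointwise. The next two definitions are those of~\cite{LM}.

\begin{defi}
A function $u\in\SBV_{\loc}(X)$ with values in $\{0\}\cup[\delta,\delta^{-1}]$ is a \emph{local minimizer} if, for every closed ball $\overline B\subset X$, the energy~\eqref{eq_problem} of $u$ in $\overline B$ does not exceed that of any $w\in\SBV_{\loc}(X)$ which agrees with $u$ outside $\overline B$.
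\end{defi}

\begin{defi}\label{defi_regular}
Let $x\in K_u$. The set $K_u$ is \emph{regular} in $B(x,R)\subset X$, with exponent $\alpha$, if there are orthonormal coordinates centered at $x$ in which $K_u$ coincides in $B(x,R)$ with the union of the graphs of two functions $f_1\leq f_2$ on $\R^{n-1}$, where
\begin{equation*}
R^{-1}\abs{f_i}_\infty+\abs{\nabla f_i}_\infty+R^\alpha[\nabla f_i]_\alpha\leq\tfrac14,
\end{equation*}
and if one of the following holds in $B(x,R)$. Either $u=0$ between the graphs and $u>0$ above $f_2$ and below $f_1$, or $f_1=f_2$ and $u$ is positive on one side and zero on the other. The \emph{singular part} $\Sigma$ is the set of points of $K_u$ which are not the center of such a ball.
\end{defi}

\subsection{Properties}

The following statement collects what we use from the existing theory. Its items are found, in this order, in Corollary 2.3, Proposition 2.2, Theorem 2.6, Proposition 3.1, Theorem 4.1 and the proof of Theorem 4.1 (through Lemma B.1) of~\cite{LM}. Item (ii) is due to~\cite{CK,BL} and item (iii) to~\cite{Kri}.

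\begin{thm}\label{thm_known}
There exist $r_0,\varepsilon_0,\alpha,c_1,c_2\in(0,1]$, $C_0\geq1$ and $p_0>1$, depending on $n$ and $\delta$, with the following properties. Let $u$ be a local minimizer and let $\overline B(x,r)\subset X$ with $r\leq r_0$.
\begin{enumerate}
\item The function $u$ is harmonic in $X\setminus K_u$, and $\HH^{n-1}(K_u\setminus J_u)=0$.
\item If $x\in K_u$, then $C_0^{-1}r^{n-1}\leq\HH^{n-1}(K_u\cap B(x,r))\leq C_0r^{n-1}$.
\item If $x\in K_u$ and $\beta_{K_u}(x,r)\leq\varepsilon_0$, then $K_u$ is regular in $B(x,c_1r)$.
\item If $x\in K_u$, then $K_u$ is regular in some ball $B(y,c_2r)\subset B(x,r)$.
\item We have $\int_{B(x,r/2)}\abs{\nabla u}^{2p_0}\leq C_0r^{n-p_0}$.
\item If $K_u$ misses $B(x,r)$ or is regular in $B(x,r)$, then $\abs{\nabla u}^2\leq C_0/r$ in $B(x,r/2)\setminus K_u$.
\end{enumerate}
\end{thm}

From now on, regularity refers to this exponent $\alpha$. To build competitors, we use~\cite[Proposition 4.4]{AFP}: a bounded function which is smooth outside a closed set of locally finite $\HH^{n-1}$ measure, and whose gradient is in $L^1_{\loc}(X)$, belongs to $\SBV_{\loc}(X)$.

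\section{Blow-up limits}

\subsection{Definition}

Blow-ups for this problem were introduced in~\cite{CK}, with the scaling of~\cite{Bon}. We let the minimizer and the center vary, and we prove directly the properties that we need.

Let $u_j$ be local minimizers in open sets $X_j$, let $x_j\in K_{u_j}$ and let $r_j\to0$ be such that $r_j^{-1}\dist(x_j,\R^n\setminus X_j)\to\infty$. We set
\begin{gather*}
U_j(y):=u_j(x_j+r_jy),\qquad b_j:=r_j^{-1/2}\nabla U_j,\\
K_j:=K_{U_j},\qquad A_j:=\{U_j>0\}.
\end{gather*}
In any given ball and for $j$ large, $U_j$ minimizes
\begin{equation*}
\FF_j(w):=r_j^{-1}\int\abs{\nabla w}^2+\int_{J_w}(\overline w^2+\underline w^2)\dm\HH^{n-1}+r_j\LL^n(\{w>0\}).
\end{equation*}
Let $V_j$ be the rectifiable varifold with weight $\mu_j:=(\overline U_j^2+\underline U_j^2)\HH^{n-1}\mres J_{U_j}$.

By Theorem~\ref{thm_known}(ii), along a subsequence, $V_j$ converges to a varifold $V$ with weight $\mu$, and $K_j$ converges locally in Hausdorff distance to $K:=\spt\mu$. We have $0\in K$ and
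\begin{equation}\label{eq_ahlfors}
C^{-1}r^{n-1}\leq\mu(B(y,r))\leq Cr^{n-1}\qquad(y\in K,\ r>0).
\end{equation}
Hence $\mu$ is comparable to $\HH^{n-1}\mres K$, and $\LL^n(K)=0$. By items (i) and (v), $U_j$ and $b_j$ are harmonic outside $K_j$ and bounded in $L^{2p_0}_{\loc}$. Along a further subsequence, they converge to some $U$ and $b$ locally uniformly in $\R^n\setminus K$. As $p_0>1$, they also converge in $L^2_{\loc}(\R^n)$. Moreover,
\begin{equation}\label{eq_morrey}
\int_{B(y,r)}\abs b^{2p_0}\leq Cr^{n-p_0}\qquad(y\in\R^n,\ r>0).
\end{equation}
The circulation of $b_j$ along a loop of $\R^n\setminus K$ is zero for $j$ large, so $b$ is the gradient of a harmonic function $v$ in $\R^n\setminus K$. Since $\nabla U_j\to0$ in $L^2_{\loc}$, the function $U$ is locally constant in $\R^n\setminus K$. This set is thus the union of the two open sets
\begin{equation*}
A:=\{U\geq\delta\}\setminus K,\qquad Z:=\{U=0\}\setminus K.
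\end{equation*}
We have $\one_{A_j}\to\one_A$ almost everywhere, and $b=0$ in $Z$.

\begin{defi}
A quadruple $(K,U,b,V)$ obtained in this way is a \emph{blow-up limit}.
\end{defi}

Replacing $r_j$ by $sr_j$ produces the rescaled blow-up limit, whose set is $s^{-1}K$ and whose field is $s^{1/2}b(s\,\cdot)$. By a diagonal argument, the family of blow-up limits is sequentially compact for the convergences above (Hausdorff for $K$, $L^2_{\loc}$ for $U$ and $b$, weak for $V$). We call \emph{tangent} any limit of rescalings with $s\to0$. Tangents exist and are again blow-up limits.

If closed sets $K_j$ converge to $K$ and $y_j\to y$, then
\begin{equation}\label{eq_beta}
\limsup_j\beta_{K_j}(y_j,r)\leq2\beta_K(y,2r).
\end{equation}
We say that $y\in K$ is \emph{flat} if $\liminf_{r\to0}\beta_K(y,r)=0$. By~\eqref{eq_beta}, if the origin is flat for a tangent, it is flat for $K$.

\subsection{Properties}

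In this subsection, we fix a blow-up limit and a sequence which generates it.

\begin{lem}[Flat points]\label{lem_flat}
Let $y\in K$ be flat and let $y_j\in K_j$ tend to $y$. Then $\lim_{r\to0}\beta_K(y,r)=0$. For all small $R$, the set $K_j$ is regular in $B(y_j,R)$ for $j$ large, and $(K,U)$ has the form of Definition~\ref{defi_regular} in $B(y,R)$. Furthermore, the non-flat points form a closed set $\Sigma_K$ with $\HH^{n-1}(\Sigma_K)=0$, and $K\subset\overline A$.
\end{lem}

\begin{proof}
Suppose that $K_j$ is regular in $B(z_j,R)$ for infinitely many $j$, with $z_j\to z$. By the Arzel\`a--Ascoli theorem, $(K,U)$ has the form of Definition~\ref{defi_regular} in $B(z,R)$. In particular, this ball meets $A$. Two ordered $C^1$ graphs are tangent where they meet, so $\beta_K(\cdot,r)\to0$ at each point of $K\cap B(z,R)$.

By~\eqref{eq_beta} and Theorem~\ref{thm_known}(iii), this observation applies to $B(y_j,c_1r)$ whenever $2\beta_K(y,2r)<\varepsilon_0$. The assertions about $y$ follow, and $\Sigma_K$ is closed. By Theorem~\ref{thm_known}(iv), each ball of radius $r$ centered on $K$ contains a ball $B(z,c_2r)$, $z\in K$, to which the observation applies. Hence $K\subset\overline A$. In view of~\eqref{eq_ahlfors}, $\Sigma_K$ has no point of $\mu$-density one, so $\mu(\Sigma_K)=0$.
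\end{proof}

For vector fields $W,a,b$, we write $dW:=(\partial_iW_k-\partial_kW_i)_{i<k}$ and $a\wedge b:=(a_ib_k-a_kb_i)_{i<k}$.

\begin{lem}[First and second variations]\label{lem_variations}
For all $\xi,W\in C_c^\infty(\R^n;\R^n)$ and $\psi\in C_c^\infty(\R^n)$,
\begin{gather}
\int\big(\abs b^2\dvg\xi-2\,b\cdot D\xi\,b\big)+\int\dvg_P\xi(y)\dm V(y,P)=0,\label{eq_first}\\
\int_Z\abs{DW}^2\leq\int\Big(\abs{dW-\nabla\psi\wedge b}^2+(\dvg W-\nabla\psi\cdot b)^2\Big)+\frac12\int\abs{\nabla\psi}^2\dm\mu.\label{eq_second}
\end{gather}
\end{lem}

\begin{proof}
We obtain~\eqref{eq_first} by differentiating $\FF_j(U_j\circ(\mathrm{id}+t\xi)^{-1})$ at $t=0$ and letting $j\to\infty$. For~\eqref{eq_second}, we fix $i\in\{1,\dots,n\}$ and consider, for $t$ small,
\begin{equation*}
\Phi_t:=\mathrm{id}+t\psi e_i,\qquad w_t:=\big(U_j+t\sqrt{r_j}\,W_i\one_{A_j}\big)\circ\Phi_t^{-1}.
\end{equation*}
The function $t\mapsto\FF_j(w_t)$, computed in a large fixed ball, is smooth and minimal at $0$. Its coefficient of order $t^2$ is therefore non-negative. The volume term does not contribute to this coefficient, because $\det D\Phi_t=1+t\partial_i\psi$.

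Let $\nu$ be the normal to $J_{U_j}$ and let $g$ be the tangential part of $\nabla\psi$. The tangential Jacobian of $\Phi_t$ is
\begin{equation*}
\big((1+tg_i)^2+t^2\nu_i^2\abs g^2\big)^{1/2}=1+tg_i+\tfrac12t^2\nu_i^2\abs g^2+O(t^3).
\end{equation*}
The change of the traces multiplies $\mu_j$ by $1+a_1t+a_2t^2$, where $\abs{a_1}+\abs{a_2}\leq C\sqrt{r_j}$. After summation over $i$, the surface term thus contributes at most $\frac12\int\abs{\nabla\psi}^2\dm\mu_j+C\sqrt{r_j}$.

With $q:=b_j+t\nabla W_i$, a change of variables turns the Dirichlet term into
\begin{equation*}
\int_{A_j}\Big((1+t\partial_i\psi)\abs q^2-2tq_i\,q\cdot\nabla\psi+\frac{t^2q_i^2\abs{\nabla\psi}^2}{1+t\partial_i\psi}\Big).
\end{equation*}
The coefficient of $t^2$ in the integrand is
\begin{multline*}
\abs{\nabla W_i}^2+2\partial_i\psi\,b_j\cdot\nabla W_i-2(b_j\cdot e_i)\nabla\psi\cdot\nabla W_i\\
-2\partial_iW_i\,\nabla\psi\cdot b_j+(b_j\cdot e_i)^2\abs{\nabla\psi}^2.
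\end{multline*}
We sum over $i$ and let $j\to\infty$. Since $b=0$ in $Z$, we get
\begin{multline*}
0\leq\int_A\abs{DW}^2-2\int\big(dW\cdot(\nabla\psi\wedge b)+(\dvg W)\,\nabla\psi\cdot b\big)\\
+\int\abs b^2\abs{\nabla\psi}^2+\frac12\int\abs{\nabla\psi}^2\dm\mu.
\end{multline*}
It remains to add $\int_Z\abs{DW}^2$ to both sides and to use the identities
\begin{equation*}
\int\abs{DW}^2=\int\big(\abs{dW}^2+(\dvg W)^2\big),\qquad\abs b^2\abs{\nabla\psi}^2=\abs{\nabla\psi\wedge b}^2+(\nabla\psi\cdot b)^2.\qedhere
\end{equation*}
\end{proof}

The next lemma expresses that a single component can be perturbed, or partly removed, without touching the others.

\begin{lem}[Variations of a component]\label{lem_component}
Let $O\subset\R^n$ be open and let $G$ be a union of connected components of $O\setminus K$. Then
\begin{equation}\label{eq_flux}
\dvg(\one_Gb)=0\quad\text{in }O.
\end{equation}
If $U$ equals a constant $c>0$ in $G$, then $G$ has locally finite perimeter in $O$ and, for every Lipschitz function $\varphi\geq0$ with compact support in $O$,
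\begin{equation}\label{eq_inward}
c^{-2}\int_G\varphi\abs b^2+\int\varphi\dm\abs{D\one_G}\leq\int_G\abs{\nabla\varphi}.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(O')$ with $O'\subset\subset O$ open. Lemma~\ref{lem_transfer} provides closed sets $Y_j$ with $\HH^{n-1}(Y_j)\to0$, and functions $g_j\colon O'\to\{0,1\}$ which are locally constant outside $K_j\cup Y_j$ and tend to $\one_G$ in $L^1(O')$.

For $t\in\R$ fixed and $j$ large, we compare $U_j$ with $U_j+t\sqrt{r_j}\,\varphi g_j\one_{A_j}$. The positivity set is unchanged. The surface term increases by at most $C\sqrt{r_j}+C\HH^{n-1}(Y_j)$, because $\HH^{n-1}(K_j\setminus J_{U_j})=0$. In the limit,
\begin{equation*}
0\leq2t\int_Gb\cdot\nabla\varphi+t^2\int\abs{\nabla\varphi}^2.
\end{equation*}
As $t$ is arbitrary, this proves~\eqref{eq_flux}.

Now let $\varphi\geq0$ and $w_j:=g_jU_j$. For almost every $s>0$, the set $S:=\{\varphi>s\}$ has a smooth boundary which meets $K_j\cup Y_j$ in an $\HH^{n-1}$-null set. We compare $U_j$ with $U_j-\one_Sw_j$. The traces of $g_j$ on the two sides of $J_{U_j}$ are $0$ or $1$. Thus, denoting the traces of $w_j$ by $w_j^\pm$,
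\begin{equation*}
\int_Sg_j\abs{b_j}^2+\int_{J_{U_j}\cap S}\big((w_j^+)^2+(w_j^-)^2\big)\dm\HH^{n-1}\leq\int_{\partial S}w_j^2\dm\HH^{n-1}+C\HH^{n-1}(Y_j).
\end{equation*}
The second integral is at least $\abs{D(w_j^2)}(S)-C\HH^{n-1}(Y_j)-C\int_{O'}\abs{\nabla U_j}$. Integrating over $s\in(0,\max\varphi)$ with the coarea formula, we find
\begin{equation*}
\int\varphi g_j\abs{b_j}^2+\int\varphi\dm\abs{D(w_j^2)}\leq\int w_j^2\abs{\nabla\varphi}+o(1).
\end{equation*}
Since $w_j^2\to c^2\one_G$ in $L^1(O')$, the lower semicontinuity of the total variation gives~\eqref{eq_inward}. Lipschitz functions are reached by mollification.
\end{proof}

We draw two consequences. Both have close relatives in~\cite{CK}. The second one will rule out the crack-tip of the Mumford--Shah theory.

\begin{cor}\label{cor_phases}
Let $O\subset\R^n$ be open.
\begin{enumerate}
\item If $G$ is a component of $O\cap A$, $y\in G$ and $B(y,r)\subset O$, then $\LL^n(G)\geq C^{-1}r^n$, with $C$ depending only on $n$.
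\item If $O$ is connected, meets $K$ and does not meet $Z$, then $b=0$ in $O$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $m(s):=\LL^n(G\cap B(y,s))>0$. With radial test functions, \eqref{eq_inward} gives $\abs{D\one_G}(B(y,s))\leq m'(s)$ for almost every $s<r$. The perimeter of $G\cap B(y,s)$ is then at most $2m'(s)$, so $m^{1-1/n}\leq Cm'$ by the isoperimetric inequality. This proves (i).

We turn to (ii). Let $y\in K\cap O$ be flat. Since $O\cap Z=\emptyset$, Lemma~\ref{lem_flat} gives coordinates $(z',z_n)$ centered at $y$ and a cylinder $Q:=\{\abs{z'}<2R,\ \abs{z_n}<2R\}\subset O$ in which $K$ is the graph of a single $C^1$ function $f$, with $\abs f\leq R$. The parts $G^\pm$ of $Q$ above and below the graph are contained in $A$. Let $0\leq\eta\leq1$ be a smooth function with compact support in $\{\abs{z'}<2R\}$, equal to $1$ on $\{\abs{z'}<R\}$, and set
\begin{equation*}
a(t):=\int_{\{\eta>0\}}\sqrt{1+\abs{\nabla f+t\nabla\eta}^2}\dm z'.
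\end{equation*}
For $0<t<R$, we apply~\eqref{eq_inward} to $G^\pm$ with $\varphi:=\min\{1,\varepsilon^{-1}(t\eta-\abs{z_n-f})_+\}$. Letting $\varepsilon\to0$, we get
\begin{equation*}
\delta^2\int_{G^\pm\cap\{\abs{z_n-f}<t\eta\}}\abs b^2\leq a(\pm t)-a(0).
\end{equation*}
The sum of the two right-hand sides is $O(t^2)$. By the Cauchy--Schwarz inequality, with $Q':=Q\cap\{\abs{z'}<R\}$,
\begin{equation*}
t^{-1}\int_{Q'\cap\{\abs{z_n-f}<t\}}\abs b\leq Ct^{1/2}.
\end{equation*}
Hence the divergence and the curl of $\min\{1,t^{-1}(z_n-f)_+\}\,b$ tend to $0$ in $L^1(Q')$ as $t\to0$. The limit field $\one_{G^+}b$ is therefore harmonic in $Q'$. It vanishes below the graph, so it vanishes in $Q'$. The same holds for $\one_{G^-}b$.

We have shown that $b=0$ near each flat point of $K\cap O$, and such points exist. Thus $b$ is harmonic in $O\setminus\Sigma_K$ and vanishes in a non-empty open subset. The set $O\setminus\Sigma_K$ is connected, because $\Sigma_K$ is closed and $\HH^{n-1}$-null. We conclude by unique continuation.
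\end{proof}

\section{Absence of bounded components}

Let $2\leq m\leq n$. We call a blow-up limit an \emph{$m$-cylinder} if, in some orthonormal coordinates $y=(y',y'')\in\R^m\times\R^{n-m}$,
\begin{equation*}
K=K'\times\R^{n-m}\qquad\text{and}\qquad b(y)=(b'(y'),0).
\end{equation*}
Then $A=A'\times\R^{n-m}$ and $Z=Z'\times\R^{n-m}$. Note that every blow-up limit is an $n$-cylinder. We fix $\chi\in C_c^\infty(\R^{n-m};[0,1])$ equal to $1$ on the unit ball and we write $\chi_L(y):=\chi(y''/L)$, with $\chi_L:=1$ if $m=n$. The following is our counterpart of~\cite[Proposition 3.1]{Dea}.

\begin{prop}\label{prop_unbounded}
For an $m$-cylinder, no non-empty compact subset of $K'$ is relatively open in $K'$. Consequently, if $Q\subset\R^m$ is compact, every connected component of $K'\cap Q$ meets $\partial Q$.
\end{prop}

\begin{proof}
A component of the compact set $K'\cap Q$ which misses $\partial Q$ is contained in a relatively open and closed subset of $K'\cap Q$ which misses $\partial Q$. So the second assertion follows from the first.

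Assume that $S\subset K'$ is non-empty, compact and relatively open. Let $D$ be the unbounded component of $\R^m\setminus S$ and let
\begin{equation*}
H:=\R^m\setminus D,\qquad T:=K'\cap D=(K'\setminus S)\cap\overline D.
\end{equation*}
The set $H$ is compact, the set $T$ is closed, and they are disjoint. If $K'$ were bounded, we would have $\mu(B_R)\leq CR^{n-m}$ for large $R$, against~\eqref{eq_ahlfors}. Hence $T\neq\emptyset$. We choose $\psi\in C_c^\infty(\R^m\setminus T;[0,1])$ equal to $1$ near $H$, and we set $\xi(y'):=\psi(y')y'$. The support of $\nabla\psi$ is a compact subset of $D\setminus K'$.

\emph{Step 1: reduction to $\R^m$.} We use $\chi_L(\xi,0)$ in~\eqref{eq_first}. In~\eqref{eq_second}, we use $\chi_L\psi$ and $\chi_L(W,0)$, where $W\in C_c^\infty(\R^m;\R^m)$. The terms containing $\nabla\chi_L$ contribute $O(L^{n-m-1})$. For $y\in K$ and any hyperplane $P$, we have $\nabla\psi(y')=0$ and $\dvg_P(\xi,0)\geq(m-1)\psi(y')$. Moreover $\int\chi_L\psi\dm\mu\geq C^{-1}L^{n-m}$ by~\eqref{eq_ahlfors}. Dividing by $\int\chi_L\dm y''$ and $\int\chi_L^2\dm y''$ respectively and letting $L\to\infty$, we obtain
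\begin{gather}
\int_{\R^m}\big(\abs{b'}^2\dvg\xi-2\,b'\cdot D\xi\,b'\big)<0,\label{eq_first_m}\\
\int_{Z'}\abs{DW}^2\leq\int_{\R^m}\Big(\abs{dW-\nabla\psi\wedge b'}^2+(\dvg W-\nabla\psi\cdot b')^2\Big).\label{eq_second_m}
\end{gather}

\emph{Step 2: there is a harmonic function $w$ in $\R^m\setminus T$ such that $\nabla w=b'$ in $D\setminus T$.} If $D\cap Z'=\emptyset$, Corollary~\ref{cor_phases}(ii) applies in $D\times\R^{n-m}$ and we take $w:=0$. Assume that $D\cap Z'\neq\emptyset$. We write $b'=\nabla v$ in $D\setminus T$. Let $N$ be the Newtonian potential which solves
\begin{equation*}
\Delta N=2\nabla\psi\cdot b'+v\Delta\psi\in C_c^\infty(D\setminus T),
\end{equation*}
and let $W:=\nabla N-v\nabla\psi$. This field is smooth in $\R^m$, it is $O(\abs{y'}^{1-m})$ at infinity, and
\begin{equation*}
dW=\nabla\psi\wedge b',\qquad\dvg W=\nabla\psi\cdot b'.
\end{equation*}
If we cut $W$ off between the radii $R$ and $2R$, the right-hand side of~\eqref{eq_second_m} is $O(R^{-m})$. Hence $DW=0$ in $Z'$.

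The function $\psi v-N$, where $\psi v:=0$ near $T$, is harmonic in the connected set $D$. Its gradient $\psi b'-W$ equals $-W$ in $D\cap Z'$, so it is locally constant there. By unique continuation it is constant in $D$, and it is zero because it vanishes at infinity. The function $w:=(1-\psi)v+N$, where $(1-\psi)v:=0$ near $H$, has the required properties.

\emph{Step 3: conclusion.} By~\eqref{eq_flux}, the field $b'-\nabla w$ is divergence-free in $\R^m\setminus T$. It vanishes outside $H$. Testing it with $\psi w$ gives $\int_H(b'-\nabla w)\cdot\nabla w=0$, whence $\int_H\abs{b'}^2\geq\int_H\abs{\nabla w}^2$. As $w$ is harmonic near the support of $\xi$, the integral in~\eqref{eq_first_m} vanishes when $b'$ is replaced by $\nabla w$. As $D\xi$ is the identity on $H$, the left-hand side of~\eqref{eq_first_m} is therefore equal to
\begin{equation*}
(m-2)\int_H\big(\abs{b'}^2-\abs{\nabla w}^2\big)\geq0.
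\end{equation*}
This is a contradiction.
\end{proof}

\section{Boundedness of the gradient}

\begin{thm}\label{thm_main}
There exist $r_1>0$ and $C\geq2$, depending on $n$ and $\delta$, with the following property. Let $u$ be a local minimizer in $X\subset\R^n$. Assume either that $n=2$, or that $n\geq3$ and that $X$ and $u$ are axisymmetric about a common line. Let $B(x,r)\subset X$ with $r\leq r_1$.
\begin{enumerate}
\item If $x\in K_u$, then $K_u$ is regular in $B(x,R)$ for some $R\in[r/C,r/2]$. In particular, $\Sigma=\emptyset$.
\item We have $\abs{\nabla u}^2\leq C/r$ in $B(x,r/2)\setminus K_u$.
\end{enumerate}
\end{thm}

Item (ii) implies that the estimate of Theorem~\ref{thm_known}(v), which is the main result of~\cite{LM}, holds for these minimizers with every exponent. We reduce the theorem to a lemma on the Dirichlet energy (Lemma~\ref{lem_energy}) and a lemma on cones (Lemma~\ref{lem_cone}), both proved afterwards. We say that a blow-up limit is \emph{symmetric} if it is a $2$-cylinder, or if $n\geq3$ and $K$, $b$ are axisymmetric about a line through the origin. Each of these two properties passes to tangents.

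\begin{proof}[Proof of Theorem~\ref{thm_main}]
We begin with a remark on a converging sequence $(K_j,b_j)$ which is axisymmetric about lines $\ell_j$. If $\dist(0,\ell_j)$ has a bounded subsequence, the limit is axisymmetric. Otherwise, we may assume that the $2$-planes $E_j$ containing $0$ and $\ell_j$ converge to a $2$-plane $E$. Each translation orthogonal to $E$ is then a limit of rotations about $\ell_j$, and the symmetry with respect to $E$ is the limit of the symmetries with respect to $E_j$. All these maps preserve the limit, which is thus a $2$-cylinder.

We claim that there exists $\tau\in(0,1/2)$, depending on $n$ and $\delta$, such that if $x\in K_u$, $B(x,r)\subset X$ and $r\leq\tau$, then $\beta_{K_u}(x,s)\leq\varepsilon_0$ for some $s\in[\tau r,r/2]$. If not, there are counterexamples $u_j$, $B(x_j,R_j)$ for $\tau=j^{-2}$. We form a blow-up limit with $r_j:=R_j/j$. By~\eqref{eq_beta}, it satisfies $\beta_K(0,s)\geq\varepsilon_0/2$ for all $s>0$. By the remark, it is a $2$-cylinder or it is axisymmetric.

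We now take three successive tangents. The first is symmetric, by the remark again. The second has $b=0$, by Lemma~\ref{lem_energy}. The set of the third is a hyperplane, by Lemma~\ref{lem_cone}. Hence the origin is flat for $K$, a contradiction. The claim and Theorem~\ref{thm_known}(iii) give (i), with $r_1:=\min\{\tau,r_0\}$ and the constant $C_1:=(c_1\tau)^{-1}$.

Let $y\in B(x,r/2)\setminus K_u$ and $d:=r/(8C_1)$. If $B(y,d)$ misses $K_u$, we apply Theorem~\ref{thm_known}(vi) in this ball. Otherwise, let $z\in K_u\cap B(y,d)$. Item (i) in $B(z,r/4)$ shows that $K_u$ is regular in a ball $B(z,R)$ with $R\geq2d$, and we apply Theorem~\ref{thm_known}(vi) there. In both cases, $\abs{\nabla u(y)}^2\leq C_0/d$.
\end{proof}

A symmetric blow-up limit is described by a planar profile. For a $2$-cylinder, we set $\Pi:=\R^2$ and $\omega:=1$. In the axisymmetric case, we denote by $\rho$ the distance to the axis and by $z$ the coordinate along it, and we set $\Pi:=\{(\rho,z):\rho>0\}$ and $\omega:=\rho^{n-2}$. In both cases, we write $K',A',Z'\subset\overline\Pi$ and $b'\colon\Pi\to\R^2$ for the profiles of $K,A,Z,b$, and $B'_r$ for the planar discs centered at $0$. By~\eqref{eq_ahlfors} and a covering argument, $K'$ has locally finite length in $\Pi$.

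\begin{lem}[Vanishing of the energy]\label{lem_energy}
Every tangent of a symmetric blow-up limit has $b=0$.
\end{lem}

\begin{proof}
\emph{Step 1: the stream function.} By~\eqref{eq_flux}, $\dvg(\omega b')=0$ in $\Pi$. There is thus a function $h$ on $\Pi$ with $\nabla h=\omega(b')^\perp$. It is continuous, since its gradient is in $L^{2p_0}_{\loc}(\Pi)$. We claim that $h$ is constant on each compact connected subset of $K'\cap\Pi$.

Such a set has finite length, so it is arcwise connected~\cite[Lemma 3.12]{Fal}. It suffices to treat a simple arc $\gamma\subset K'\cap\Pi$. Some homeomorphism of the plane maps $\gamma$ onto a segment~\cite[Chapter 10]{Moi}. Hence each point of $\gamma$ other than the endpoints has a simply connected neighborhood $O\subset\Pi$ which $\gamma$ divides into two domains $O^\pm$, with $\gamma\cap O\subset\partial O^+\cap\partial O^-$. The set $O^+\setminus K'$ is a union of components of $O\setminus K'$. By~\eqref{eq_flux}, $\one_{O^+}\nabla h$ is curl-free in $O$, so it is the gradient of a continuous function $h^+$. Now $h^+$ is constant in $O^-$ and $h-h^+$ is constant in $O^+$. Thus $h$ is constant on $\gamma\cap O$, and the claim follows.

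\emph{Step 2: the case of a $2$-cylinder.} By Proposition~\ref{prop_unbounded}, each component of $K'\cap\overline{B'_2}$ which meets $B'_1$ has length at least $1$. There are finitely many of them, so for some $s\in(0,1)$, the set $K'\cap B'_s$ lies in the component of $0$. We normalize $h(0)=0$. Then $h$ is harmonic in $B'_s\cap\{h\neq0\}$ and has a zero on each circle $\partial B'_r$, $r<s$.

We now follow the argument of Bonnet~\cite{Bon}. Let $I(r):=\int_{B'_r}\abs{\nabla h}^2$. We test the equation with $\operatorname{sign}(h)(\abs h-\varepsilon)_+$ times a radial cut-off and let $\varepsilon\to0$. This gives, for almost every $r<s$, the first equality in
\begin{equation}\label{eq_bonnet}
I(r)=\int_{\partial B'_r}h\,\partial_rh\dm\HH^1\leq\int_{\partial B'_r}\Big(r(\partial_rh)^2+\frac{h^2}{4r}\Big)\dm\HH^1\leq rI'(r).
\end{equation}
The last step is Wirtinger's inequality on an interval of length $2\pi r$ with zero boundary values. Thus $I(r)/r$ is non-decreasing and has a limit $\lambda\geq0$ as $r\to0$.

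We pass to a tangent and keep the same notation for it. It is a $2$-cylinder with $I(r)=\lambda r$ for all $r$. The above applies to it, with equality in~\eqref{eq_bonnet} for almost every small $r$. Suppose that $\lambda>0$. On these circles, $h$ is then a non-zero multiple of $\abs{\sin((\theta-\theta_r)/2)}$, where $\theta$ is the polar angle and $\theta_r\in\R$. In particular, it is constant on no arc. As $h$ is locally constant in the open set $Z'$, this set misses a neighborhood of $0$. Corollary~\ref{cor_phases}(ii) gives $b=0$ near $0$, which contradicts $\lambda>0$.

\emph{Step 3: behavior on the axis.} From now on, we are in the axisymmetric case. Let $\kappa:=n-\frac32>1$. By~\eqref{eq_morrey} and Morrey's inequality, the oscillation of $h$ on the disc of center $(\rho,z)$ and radius $\rho/2$ is at most $C\rho^\kappa$. Summing over dyadic values of $\rho$, we see that $h(\rho,z)$ has a limit $h_0(z)$ as $\rho\to0$, with
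\begin{equation*}
\abs{h(\rho,z)-h_0(z)}\leq C\rho^\kappa,\qquad\abs{h_0(z_1)-h_0(z_2)}\leq C\abs{z_1-z_2}^\kappa.
\end{equation*}
So $h_0$ is constant. We may assume that $h$ is continuous in $\overline\Pi$ and that
\begin{equation}\label{eq_axis}
\abs h\leq C\rho^\kappa.
\end{equation}

We claim that $h=0$ on $K'\cap B'_s$ for some $s>0$. Otherwise, there are points $y_i\in K'\cap B'_{1/2}$, $i\geq1$, at which $h$ takes distinct non-zero values. Choose $\varepsilon_i>0$ such that $\abs h<\abs{h(y_i)}$ on $\{\rho\leq\varepsilon_i\}$. We apply Proposition~\ref{prop_unbounded} with $m=n$ and $Q=\overline{B_1}\cap\{\rho\geq\varepsilon_i\}$, and we project onto $\Pi$. We obtain a compact connected subset of $K'\cap\Pi$ which joins $y_i$ to $\partial B'_1$ or to $\{\rho=\varepsilon_i\}$. By Step 1, $h=h(y_i)$ on this set, which excludes the second alternative. The set therefore contains a simple arc $\gamma_i$ which crosses the half-annulus $\overline\Pi\cap\{\frac12<\abs y<1\}$ from one circular side to the other. These arcs are pairwise disjoint.

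The arcs $\gamma_1,\dots,\gamma_k$ cut the half-annulus into $k+1$ regions, each adjacent to at most two arcs. Since $K\subset\overline A$, each arc is adjacent to a region which contains a point of $A'$ with $\frac58<\abs y<\frac78$. By Corollary~\ref{cor_phases}(i) in $O=B_1\setminus\overline{B_{1/2}}$, the solid generated by such a region has volume at least $C^{-1}$. There are at least $k/2$ such solids and they are disjoint. This is absurd for $k$ large, and the claim is proved.

\emph{Step 4: a barrier.} In $\Pi\setminus K'$, the field $b'$ is curl-free, so
\begin{equation*}
\mathcal Dh:=\partial_\rho^2h+\partial_z^2h-\frac{n-2}\rho\,\partial_\rho h=0.
\end{equation*}
The function $\Psi:=\rho^\kappa\abs y^{1/4}$ satisfies, since $n\geq3$,
\begin{equation*}
\mathcal D\Psi=\frac\Psi{16}\Big(\frac{4n-3}{\abs y^2}-\frac{8n-12}{\rho^2}\Big)<0\quad\text{in }\Pi.
\end{equation*}
By~\eqref{eq_axis}, there is $M>0$ such that $\abs h\leq M\Psi$ on the boundary of $\Pi\cap B'_s$. A positive maximum of $\pm h-M\Psi$ on this half-disc would be reached at an interior point where $h\neq0$, hence outside $K'$. This is impossible, because $\mathcal D(\pm h-M\Psi)>0$ there. So $\abs h\leq M\abs y^{\kappa+1/4}$ near $0$. The stream function of the rescaled field $t^{1/2}b(t\,\cdot)$ is $t^{-\kappa}h(t\,\cdot)$, and it tends to $0$ locally uniformly as $t\to0$. Every tangent thus has $b=0$.
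\end{proof}

\begin{lem}[Cones]\label{lem_cone}
If a symmetric blow-up limit has $b=0$, then the set $K$ of each of its tangents is a hyperplane.
\end{lem}

\begin{proof}
By~\eqref{eq_first} and~\eqref{eq_ahlfors}, $V$ is stationary and its density is bounded from below. Its tangents are therefore stationary cones~\cite[\S19, \S42]{Sim}. We may thus assume that $K$ is a cone, and we prove that it is a hyperplane. The profile $K'$ is a union of rays, locally finite in $\Pi\setminus\{0\}$. By the constancy theorem~\cite[\S41]{Sim}, $V$ has a constant positive multiplicity on the hypersurface generated by each ray which meets $\Pi$.

In the axisymmetric case, each of these hypersurfaces $\{z=a\rho,\ \rho>0\}$ is minimal, which forces $a=0$. The axis is $\mu$-null and $K=\spt\mu$, so $K=\{z=0\}$.

In the case of a $2$-cylinder, there are finitely many rays. Their directions $\tau_i$ and multiplicities $\theta_i>0$ satisfy $\sum_i\theta_i\tau_i=0$, by stationarity. As $0\in\overline A$, one of the sectors $G'$ of $\R^2\setminus K'$ is contained in $A'$. Let $2\vartheta$ be its opening and let $e$ be the unit vector which bisects it. Suppose that $\vartheta<\pi/2$. Choose a compactly supported Lipschitz function $\varphi\geq0$ on $\R^2$ which equals $(1-y'\cdot e)_+$ on $G'$. We apply~\eqref{eq_inward} to $G'\times\R^{n-2}$ and $\chi_L\varphi$, and we let $L\to\infty$. This gives
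\begin{equation*}
\frac1{\cos\vartheta}=\int_{\partial G'}\varphi\dm\HH^1\leq\int_{G'}\abs{\nabla\varphi}=\tan\vartheta,
\end{equation*}
which is false. Hence $\tau_i\cdot e\leq0$ for all $i$. The balance condition then forces all the $\tau_i$ to be orthogonal to $e$, with both orientations present. So $K'$ is a line.
\end{proof}

\begin{rmk}
In the proof of Theorem~\ref{thm_main}, the symmetry of $u$ only serves to obtain the symmetry of the limit. Consider any local minimizer $u$, in any dimension, and a point $x\in K_u$. If one blow-up limit with $u_j=u$ and $x_j=x$ is a $2$-cylinder or is axisymmetric, the same three tangents and Lemma~\ref{lem_flat} show that $x\notin\Sigma$.
\end{rmk}

\section{Planar bodies and bodies of revolution}

We return to the original problem. No smoothness is required of $\Omega$, and no symmetry is assumed of $u$.

\begin{thm}\label{thm_body}
Let $\Omega\subset\R^n$ be bounded and open. If $n\geq3$, assume that $\Omega$ is axisymmetric. Let $u$ be any minimizer of~\eqref{eq_problem}. Then the free boundary has no singular point in $\R^n\setminus\overline\Omega$ and, for a constant $C$ depending on $n$ and $\Omega$,
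\begin{equation*}
\abs{\nabla u(x)}^2\leq\frac C{\min\{1,\dist(x,\Omega)\}}\qquad\text{for almost every }x\in\R^n\setminus\overline\Omega.
\end{equation*}
\end{thm}

\begin{proof}
By~\cite[Theorems 3.2 and 4.2]{CK}, $u$ is a local minimizer in $\R^n\setminus\overline\Omega$ for some $\delta$ depending on $n$ and $\Omega$. In view of Theorem~\ref{thm_main}, we only have to show that $u$ is axisymmetric when $n\geq3$.

We take polar coordinates $(\sigma,\theta)$ in a $2$-plane orthogonal to the axis, centered on the axis. We denote by $\hat x$ the other coordinates and by $\tau$ the unit angular vector. For $a\in[0,2\pi]$, let
\begin{equation*}
u_a(\sigma,\theta,\hat x):=u\big(\sigma,a+\tfrac12\abs\theta,\hat x\big),\qquad-\pi<\theta<\pi.
\end{equation*}
This function is obtained from the restriction of $u$ to the wedge $\{a<\theta<a+\pi/2\}$ by a bi-Lipschitz change of variables and an even reflection. So $u_a\in\SBV(\R^n)$, no jump is created on the hyperplane of reflection, and $u_a=1$ in $\Omega$. The change of variables doubles lengths in the direction $\tau$ and preserves them in the orthogonal directions. Hence $\FF(u_a)$ is four times the contribution of the wedge to
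\begin{equation*}
\int\Big(\abs{\nabla u}^2-\tfrac34(\nabla u\cdot\tau)^2+\one_{\{u>0\}}\Big)+\int_{J_u}(\overline u^2+\underline u^2)\sqrt{1-\tfrac34(\nu_u\cdot\tau)^2}\dm\HH^{n-1},
\end{equation*}
where $\nu_u$ is the normal to $J_u$. The whole expression is thus the average of $\FF(u_a)$ over $a$, which is at least $\FF(u)$. It follows that $\nabla u\cdot\tau=0$ almost everywhere and that $\nu_u\cdot\tau=0$ $\HH^{n-1}$-almost everywhere on $J_u$. So $\tau\cdot Du=0$, and $u$ is invariant under the rotations of the chosen plane. These rotations, for all choices of the plane, generate $SO(n-1)$. Therefore $u$ depends only on $(\rho,z)$.
\end{proof}

\begin{appendices}

\section{Approximation of components}

A component of the complement of $K$ need not be a limit of components of the complement of $K_j$, since $K_j$ may have small gaps. We show that these gaps can be closed at a negligible cost.

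\begin{lem}\label{lem_transfer}
Consider a blow-up limit and a sequence which generates it. Let $O'\subset\subset O$ be open sets and let $G$ be a union of components of $O\setminus K$. For $j$ large, there exist closed sets $Y_j$ and functions $g_j\colon O'\to\{0,1\}$, locally constant in $O'\setminus(K_j\cup Y_j)$, such that $\HH^{n-1}(Y_j)\to0$ and $g_j\to\one_G$ in $L^1(O')$.
\end{lem}

\begin{proof}
We fix an open set $O''$ with $O'\subset\subset O''\subset\subset O$ and a number $\eta\in(0,1/8)$. The constants $C$ below do not depend on $\eta$ or $j$. By Lemma~\ref{lem_flat} and the Vitali covering theorem, there are finitely many balls $D_i=B(y_i,s_i)$, centered at flat points and with disjoint closures in $O''$, such that $\mu(O''\setminus\bigcup_iD_i)<\eta$ and
\begin{enumerate}
\item $K\cap\overline{D_i}$ lies in a slab $S_i:=\{\dist(\cdot,P_i)<\eta s_i\}$, where $P_i$ is a hyperplane through $y_i$;
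\item for $j$ large, $K_j$ is regular in $B(y_{ij},2s_i)$, where $y_{ij}\in K_j$ tends to $y_i$.
\end{enumerate}
By~\eqref{eq_ahlfors}, $\sum_is_i^{n-1}\leq C$. The compact set $K\cap\overline{O'}\setminus\bigcup_iD_i$ has $\HH^{n-1}$ measure at most $C\eta$. We cover it with finitely many open balls $D_k^*$ of radii $t_k\leq1$ such that $\sum_kt_k^{n-1}\leq C\eta$.

Let $j$ be large, so that $K_j\cap\overline{D_i}\subset S_i$. One of the two graphs given by (ii) passes through $y_{ij}$. It is $\frac14$-Lipschitz, so it divides $D_i$ into two parts which both contain a ball of radius $s_i/8$. Each part thus meets one of the two caps of $D_i\setminus\overline{S_i}$. The caps are connected and avoid the graph, so each part contains exactly one cap. The function $\one_G$ is constant on each cap, and we extend this constant to the corresponding part.

We define $g_j$ to be $0$ in $\bigcup_kD_k^*$, to be this extension in $D_i\setminus\bigcup_kD_k^*$, and to be $\one_G$ in the rest of $O'$. Since the open balls $D_i$ and $D_k^*$ cover $K\cap O'$, the function $g_j$ is locally constant outside the union of $K_j$ and
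\begin{equation*}
Y:=\bigcup_k\partial D_k^*\cup\bigcup_i(\partial D_i\cap\overline{S_i}).
\end{equation*}
We have $\HH^{n-1}(Y)\leq C\eta$. The set $\{g_j\neq\one_G\}$ is contained in $\bigcup_kD_k^*\cup\bigcup_i(D_i\cap\overline{S_i})$, whose volume is at most $C\eta$. We conclude by letting $\eta$ tend to $0$ slowly enough as $j\to\infty$.
\end{proof}

\end{appendices}

\end{document}
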